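\documentclass[11pt]{article}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\alg}{\textsf{ALG}}
\newcommand{\opt}{\textsf{OPT}}
\newcommand{\head}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}
\title{Tight Bounds for Online Hitting Sets:\\ Disks, Convex Homothets, and Bounded VC-Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study online hitting sets: a set $P$ of $n$ points is given, and each arriving range must be hit by irrevocably selected points of $P$. We give a deterministic $O(\log n)$-competitive algorithm for disks of arbitrary radii, for positive homothets of any planar convex body, for pseudo-disks, and for half-spaces in $\RR^3$. The ratio is optimal. It removes the factor $\log M$ from the bound of De, Singh, and T\'oth for radii in $[1,M]$, and the randomization from a recent result of Zhou, Cao, and Zhang. For points with costs, we obtain a randomized $O(\log n\log\log n)$-competitive algorithm, which also handles axis-aligned boxes in $\RR^3$. Finally, we answer in the negative the question of Even and Smorodinsky whether bounded VC-dimension suffices for a logarithmic ratio. In VC-dimension two, the optimal ratio is already $\Theta(\log^2 n)$, with or without randomization.
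\end{abstract}

\section{Introduction}

A \emph{range space} $(P,\R)$ consists of a set $P$ of $n$ points and a family $\R$ of nonempty subsets of $P$, called \emph{ranges}. In the \textsl{Online Hitting Set} problem, the range space is known and a finite sequence of ranges, the \emph{requests}, is revealed one at a time. After each request the algorithm may select more points, and every request seen so far must then contain a selected point. Selections are permanent. Exchanging the roles of points and ranges gives the \textsl{Online Set Cover} problem.

Let $\opt$ be the minimum size of a set that hits all requests. An algorithm is \emph{$\rho$-competitive} if it selects at most $\rho\cdot\opt$ points on every sequence. For a randomized algorithm, the sequence is fixed in advance and we take the expectation. In the \emph{weighted} problem, points have positive costs and total cost replaces size. Logarithms are in base two.

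Alon et al.~\cite{AAABN} gave a deterministic $O(\log n\log|\R|)$-competitive algorithm for every range space, with or without weights.

\head{Geometric Hitting Set.}
In the geometric problem, $P\subset\RR^d$ and the ranges are cut out of $P$ by objects of a fixed type, such as disks. These range spaces have bounded VC-dimension. Hence they have polynomially many ranges, and the general bound becomes $O(\log^2 n)$. On the other hand, intervals on a line already force a ratio of $\Omega(\log n)$~\cite{ES}. Even and Smorodinsky~\cite{ES} raised the question whether $O(\log n)$ is attainable whenever the VC-dimension is bounded; see also~\cite[Section~6]{DST}.

\subsection{Related Previous Work}

\head{Deterministic Algorithms.}
The ratio $O(\log n)$ was achieved in~\cite{ES} for intervals, half-planes, and congruent disks. De, Singh, and T\'oth~\cite{DST} obtained $O(\log M\log n)$ for disks with radii in $[1,M]$, and for positive homothets of a convex body with scaling factors in $[1,M]$. They later obtained $O(\log n)$ for axis-aligned squares of any size, and $O(t^2\log n)$ for positive homothets of a $t$-gon~\cite{DST2}. For disks of arbitrary radii, the best deterministic bound remained $O(\log^2n)$.

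\head{Randomized Algorithms.}
The work closest to ours is by Zhou, Cao, and Zhang~\cite{ZCZ}. Their randomized algorithm selects $O(k(1+\log(n/k)))$ points in expectation, where $k=\opt$. It applies to disks, and to all range spaces with hereditarily sparse Delaunay graphs. They also prove a matching lower bound for every $k$, using collinear points. For the weighted problem, Hathcock et al.~\cite{HSUZ} obtained $O(\log n\log\log n)$ for a special class of rectangles, by online rounding for bottomless rectangles. Bhore, Gupta, and Kumar~\cite{BGK} proposed rounding fractional solutions with $\varepsilon$-nets in general geometric settings. As reported in~\cite{ZCZ}, that paper was retracted, and we use none of its claims.

\head{Lower Bounds for General Range Spaces.}
When $n$ and $|\R|$ are polynomially related, Alon et al.~\cite{AAABN} proved a lower bound of $\Omega(\log^2n/\log\log n)$ for deterministic algorithms. Following work of Doron-Arad and Naor~\cite{DN}, Levin~\cite{Levin} proved the same bound for randomized algorithms. Korman~\cite{Korman} proved $\Omega(\log^2 n)$ for polynomial-time algorithms, assuming $\mathrm{NP}\not\subseteq\mathrm{BPP}$. These results do not bound the VC-dimension.

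\subsection{Our Results and Technical Contribution}

Table~\ref{tab} compares our results with earlier ones.

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{6.9cm}|l|l|}
\hline
Ranges & Lower Bound & Upper Bound\\ \hline\hline
Disks or convex homothets, scale in $[1,M]$ & $\Omega(\log n)$~\cite{ES} & $O(\log M\log n)$~\cite{DST}\\ \hline
Disks & $\Omega(\log n)$~\cite{ZCZ} (r) & $O(\log n)$~\cite{ZCZ} (r)\\ \hline
Bounded VC-dimension & $\Omega(\log n)$~\cite{ES} & $O(\log^2 n)$~\cite{AAABN}\\ \hline\hline
Disks, convex homothets, pseudo-disks, half-spaces in $\RR^3$ & $\Omega(\log n)$~\cite{ZCZ} (r) & $O(\log n)$ [Thm.~\ref{thm:geom}]\\ \hline
The same, or boxes in $\RR^3$, with weights & $\Omega(\log n)$~\cite{ZCZ} (r) & $O(\log n\log\log n)$ [Cor.~\ref{cor:weighted}] (r)\\ \hline
VC-dimension two & $\Omega(\log^2 n)$ [Thm.~\ref{thm:vc}] (r) & $O(\log^2 n)$~\cite{AAABN}\\ \hline
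\end{tabular}
\caption{Earlier bounds (top) and the results of this paper (bottom). The mark (r) indicates a bound for randomized algorithms.}
\label{tab}
\end{table}

\head{Disks and Homothets of Arbitrary Sizes.}
Our main algorithm is deterministic and selects $O(k(1+\log(n/k)))$ points, which is optimal for every $k$ (Theorems~\ref{thm:order} and~\ref{thm:geom}). It fixes one order on $P$ and hits each request with its first point. Rules of this form appear in~\cite{ES,ZCZ}. In~\cite{ZCZ}, the order is random, it depends on a guess of $k$, and the number of selections charged to a point is bounded in expectation. We construct a single order in which \emph{every} point is charged $O(\log n)$ times. The new tool is a halving lemma (Lemma~\ref{lem:halving}). The minimax theorem gives a weight function under which any large family of obstructing ranges through a common point includes a heavy range, and one $\varepsilon$-net then hits all heavy ranges.

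\head{Weighted Points and Boxes.}
With the same orders, we round a fractional solution online at a loss of $O(\log\log n)$ (Theorem~\ref{thm:weighted}). The method covers axis-aligned rectangles in the plane and cubes in $\RR^3$, two cases singled out in~\cite{DST}. For these we know of no earlier $o(\log^2 n)$ bound, even without weights.

\head{Bounded VC-Dimension.}
We prove a lower bound of $\Omega(\log^2 n)$ for randomized algorithms, in a range space where any two ranges share at most one point (Theorem~\ref{thm:vc}). The first step is an $\Omega(\log^2 n)$ bound with polynomially many ranges (Theorem~\ref{thm:general}). In this regime, it removes the $\log\log n$ factor from the bounds of~\cite{AAABN,Levin} for \textsl{Online Set Cover}. The gain comes from encoding the hidden solution by a two-server private information retrieval scheme. The second step lowers the VC-dimension to two at a constant-factor loss.

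\section{Range Spaces with Sparse Delaunay Graphs}\label{sec:sparse}

The \emph{trace} of a range $R$ on $S\subseteq P$ is $R\cap S$. The \emph{Delaunay graph} of $S$ has vertex set $S$, and its edges are the two-element traces on $S$. For $q\colon P\to\RR_{\ge0}$, we write $q(S)=\sum_{p\in S}q(p)$.

\begin{definition}
For a positive integer $\kappa$, a range space is \emph{$\kappa$-sparse} if the Delaunay graph of every $S\subseteq P$ has at most $\kappa|S|$ edges.
\end{definition}

This is the hypothesis used in~\cite{ZCZ}. It is inherited by restrictions to subsets of $P$. We treat $\kappa$ as a constant throughout.

\subsection{Nets of Linear Size}

We use the following theorem of Chan et al.~\cite{CGKS}, which builds on work of Varadarajan~\cite{Var}. Suppose that, for some constant $c$, every $S\subseteq P$ has at most $c|S|s^c$ nonempty traces of size at most $s$, for all $s\geq1$. Then every fractional hitting set can be rounded, in deterministic polynomial time, to a hitting set that is larger by at most a factor depending on $c$. The next lemma is a standard consequence.

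\begin{lemma}\label{lem:net}
A $\kappa$-sparse range space has VC-dimension at most $2\kappa+1$. Moreover, there is a constant $\gamma=\gamma(\kappa)\geq 1$ such that, for every $q\colon P\to\RR_{\geq0}$, some set of at most $\gamma q(P)$ points hits all ranges $R$ with $q(R)\ge1$.
\end{lemma}
\begin{proof}
A shattered set of size $d\geq1$ has a complete Delaunay graph, so $\binom d2\le\kappa d$ and $d\le2\kappa+1$.

Fix $S\subseteq P$ and $s\ge2$. Join two points of $S$ if they lie in a common trace on $S$ of size at most $s$. Following Clarkson and Shor~\cite{CS}, take any $S'\subseteq S$ and keep each of its points independently with probability $1/s$. A joined pair in $S'$ becomes a Delaunay edge of the sample with probability at least $s^{-2}(1-1/s)^{s-2}\ge1/(es^2)$. Hence $S'$ spans at most $e\kappa s|S'|$ joined pairs. We can therefore order $S$ so that each point is joined to at most $6\kappa s$ later points. By the Sauer--Shelah lemma, each point is first in at most $(6\kappa s+1)^{2\kappa+1}$ traces of size at most $s$. Now apply the quoted theorem to the ranges with $q(R)\geq1$.
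\end{proof}

\subsection{The Halving Lemma}

Put $B=\lceil4\gamma\rceil$ and $D=20\kappa B$. We say that $p$ \emph{sees $v$ past $Y$} if some range contains $p$ and $v$ and is disjoint from $Y$. We allow $p=v$.

\begin{lemma}\label{lem:halving}
Let $(P,\R)$ be $\kappa$-sparse. For every $X\subseteq P$, there is a set $Y\subseteq P$ with $|Y|\le|X|/2$ such that every $p\in P$ sees at most $D$ points of $X$ past $Y$.
\end{lemma}

To prove this, fix a nonempty $X$ and put $N=|X|$. A \emph{flower} consists of a \emph{center} $p\in P$, distinct points $v_1,\dots,v_D\in X\setminus\{p\}$, and ranges $R_1,\dots,R_D$, called \emph{petals}, such that $p,v_i\in R_i$ and $|R_i\cap X|<B$ for all $i$.

\begin{lemma}\label{lem:flower}
There is a function $q\colon P\to\RR_{\ge0}$ with $q(P)\le N/B$ such that every flower has a petal $R$ with $q(R)\ge1$.
\end{lemma}
\begin{proof}
We may assume that flowers exist. For a flower $F$ and a point $u$, let $\varphi(F,u)$ be the fraction of the $D$ petals of $F$ that contain $u$. It suffices to find a probability distribution $\mu$ on $P$ with $\EE_{u\sim\mu}\varphi(F,u)\ge B/N$ for all $F$. Indeed, under $q=(N/B)\mu$, the petals of each flower then have average weight at least one.

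By the minimax theorem, it suffices to show that, for every distribution $\nu$ on flowers, some point $u$ satisfies $\EE_{F\sim\nu}\varphi(F,u)\ge B/N$. We answer $\nu$ with a copy of itself, a device familiar from stable lotteries~\cite{CJMW}. Draw $F$ and $F'$ independently from $\nu$, let $u$ be the center of $F'$, and put $\alpha=\EE\,\varphi(F,u)$. We prove that $\alpha\ge B/N$.

Suppose not, and put $m=\lceil N/(4B)\rceil$, so that $(m-1)\alpha<1/4$. Draw flowers $F_1,\dots,F_m$ independently from $\nu$. Denote the center, points, and petals of $F_a$ by $p_a$, $v_{a,i}$, and $R_{a,i}$. Independently, form $Z\subseteq X$ by keeping each point with probability $1/B$. Let $W=Z\cup\{p_1,\dots,p_m\}$. Call a pair $(a,i)$ \emph{good} if
\begin{enumerate}\itemsep0pt
\item[(i)] $p_b\notin R_{a,i}$ for all $b\ne a$, and
\item[(ii)] $v_{a,i}$ is the only point of $R_{a,i}\setminus\{p_a\}$ in $Z$.
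\end{enumerate}
For a good pair, $R_{a,i}\cap W=\{p_a,v_{a,i}\}$ is a Delaunay edge of $W$. Different good pairs give different edges: within one flower the points $v_{a,i}$ are distinct, and by (i) the edge of $(a,i)$ does not contain $p_b$ for $b\neq a$.

The expected number of pairs satisfying (i) is at least $mD(1-(m-1)\alpha)\geq\frac34mD$. Given the flowers, each pair satisfies (ii) with probability at least $\frac1B(1-\frac1B)^{B-1}\ge\frac1{eB}$. Sparsity now gives
\[
\frac{mD}{4B}<\frac{3mD}{4eB}\le\kappa\,\EE|W|\le\kappa\Big(\frac NB+m\Big)\le5\kappa m .
\]
This contradicts $D=20\kappa B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:halving}]
Take $q$ from Lemma~\ref{lem:flower}, add $1/B$ to the weight of each point of $X$, and apply Lemma~\ref{lem:net}. We obtain a set $Y$ with $|Y|\le2\gamma N/B\le N/2$. Every range $R$ disjoint from $Y$ satisfies both $q(R)<1$ and $|R\cap X|<B$. If $p$ saw $D$ points of $X\setminus\{p\}$ past $Y$, the witnessing ranges would form a flower in which all petals have $q$-weight below one. This is impossible, so $p$ sees at most $D$ points of $X$, itself included.
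\end{proof}

\subsection{An Order with Logarithmic Load}

\head{Online algorithm $\alg$.}
Let $X_0=P$, and obtain $X_{\ell+1}$ by applying Lemma~\ref{lem:halving} to $X_\ell$. The sets need not be nested. Since $|X_\ell|\le n/2^\ell$, they are empty for $\ell>\log n$. The \emph{rank} of a point $v$ is the largest $\ell$ with $v\in X_\ell$. Order $P$ by decreasing rank, breaking ties arbitrarily, and let $f(R)$ be the first point of a range $R$. When a request $R$ arrives and is not yet hit, $\alg$ selects $f(R)$.

\head{Competitive analysis.}
As in~\cite{ZCZ}, we charge each selection to a point of an optimal solution in the same request. The \emph{load} of $p$ is the size of the set $\{f(R):p\in R\in\R\}$.

\begin{theorem}\label{thm:order}
In a $\kappa$-sparse range space on $n$ points, every point has load at most $D(\lfloor\log n\rfloor+1)$. On every request sequence with $\opt=k\geq1$, the deterministic algorithm $\alg$ selects at most $k\,(D\lceil\log(n/k)\rceil+2)$ points.
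\end{theorem}
\begin{proof}
Suppose that $p\in R$ and $f(R)$ has rank $\ell$. Then $R$ is disjoint from $X_{\ell+1}$, so $p$ sees the point $f(R)\in X_\ell$ past $X_{\ell+1}$. Thus each rank contributes at most $D$ to the load of $p$, which proves the first claim.

Every request contains one of $k$ fixed points. Hence $\alg$ selects at most $\min\{Dk,n/2^\ell\}$ points of rank $\ell$. Use the first bound for $\ell<\lceil\log(n/k)\rceil$. The second bound sums to at most $2k$ over the remaining ranks.
\end{proof}

Given the list of ranges, the order can be computed in deterministic polynomial time. Since $D$ is constant, the distribution $\mu$ in Lemma~\ref{lem:flower} is the solution of a linear program of polynomial size.

\section{Disks and Positive Homothets of a Convex Body}\label{sec:geom}

The following fact is well known. We include a proof that needs neither smoothness nor general position.

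\begin{lemma}\label{lem:planar}
For every finite $S\subset\RR^2$, the Delaunay graph of $S$ with respect to the positive homothets of a convex body is planar.
\end{lemma}
\begin{proof}
Draw the edges as segments. By convexity, no edge passes through a third point of $S$, so we only need to exclude proper crossings. Suppose that edges $ab$ and $a'b'$ cross at the origin, and are cut out by $C_1$ and $C_2=\lambda C_1+t$, respectively, where $\lambda>0$. Write $t=\sigma u-\tau v$ with $u\in\{a,b\}$, $v\in\{a',b'\}$, and $\sigma,\tau\ge0$. Then
\[
\lambda u+t=(\lambda+\sigma)u-\tau v\in C_2
\qquad\text{and}\qquad
\frac{v-t}{\lambda}=\frac{(1+\tau)v-\sigma u}{\lambda}\in C_1 .
\]
Put $\xi=(\lambda+\sigma)/(1+\tau)$. Convex combinations with $v\in C_2$ and $u\in C_1$, respectively, give $\xi u\in C_2$ and $v/\xi\in C_1$. Both sets contain the origin. Hence $u\in C_2$ if $\xi\ge1$, and $v\in C_1$ otherwise. Either case is a contradiction.
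\end{proof}

Delaunay graphs of points with respect to pseudo-disks are also planar~\cite{Keszegh}. Half-spaces cut out $O(|S|)$ pairs from a finite set $S\subset\RR^3$~\cite{CS}; a small perturbation reduces this statement to general position. Theorem~\ref{thm:order} therefore gives the following.

\begin{theorem}\label{thm:geom}
There is a deterministic \textsl{Online Hitting Set} algorithm that selects $O(k(1+\log(n/k)))$ of the $n$ given points, where $k=\opt$, for each of the following: disks of arbitrary radii, arbitrary positive homothets of a planar convex body, any fixed family of pseudo-disks, and half-spaces in $\RR^3$. The implied constant is absolute.
\end{theorem}

On collinear points, disks, homothets, and half-spaces in $\RR^3$ restricted to a suitable conic each cut out all intervals (for half-spaces, place the points on a parabola). So the bound is optimal for every $k$, by~\cite[Theorem~2]{ZCZ}.

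\section{Generalization to Weighted Points and Boxes}\label{sec:weighted}

In this section, each point $p$ has a cost $c(p)>0$, and $c(x)=\sum_pc(p)x(p)$. We assume $n\geq4$. At the loss of a factor two, all costs are powers of two. \emph{Class $j$} consists of the points of cost $2^j$.

\begin{definition}
A range space $(P,\R)$ is \emph{$\Delta$-decomposable} if there are $\kappa$-sparse range spaces $(P_\alpha,\R_\alpha)$ with $P_\alpha\subseteq P$, called \emph{cells}, with two properties. Every point lies in at most $\Delta$ cells. Every range in $\R$ is a union of at most eight \emph{pieces}, each of which is a range of some cell.
\end{definition}

A sparse range space is $1$-decomposable. For boxes we use the dyadic splitting familiar from range trees and from~\cite{AES}.

\begin{lemma}\label{lem:boxes}
Axis-aligned boxes on $n$ points in $\RR^3$ form an $O(\log^3n)$-decomposable range space.
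\end{lemma}
\begin{proof}
Replace each coordinate by its rank among the distinct values of that coordinate. Every interval of ranks is a union of at most two sets, each a prefix or a suffix of a dyadic interval. Create a cell for every product of three dyadic intervals and every choice of ``prefix'' or ``suffix'' in each coordinate. Each point lies in $O(\log^3n)$ cells, and each box splits into at most eight pieces.

After reflections, the ranges of a cell are octants $\{p:p_i\le a_i\text{ for }i=1,2,3\}$ with integers $a_i$. For an integer point $p$, this condition is equivalent to $\sum_i4^{p_i-a_i}\le3$. So, as in~\cite{PT}, the map $p\mapsto(4^{p_1},4^{p_2},4^{p_3})$ turns octants into half-spaces, which are sparse.
\end{proof}

\head{The fractional solution.}
Let $R_1,\dots,R_T$ be the requests. Let $R_t^\circ$ consist of the points of $R_t$ that cost at most $n$ times as much as its cheapest point. It lies within $K=\lfloor\log n\rfloor+1$ consecutive classes. The sets $R_t^\circ$ can be hit at cost $2\,\opt$: if $c^*$ is the largest cost in an optimal solution, add all points of cost at most $c^*/n$.

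The deterministic algorithm of Buchbinder and Naor~\cite{BN} maintains a coordinatewise nondecreasing fractional hitting set, of cost $O(\log n)$ times the optimum. Running it on the sets $R_t^\circ$ and scaling by eight gives vectors $0=x^0\le x^1\le\dots\le x^T=x$ with
\[
x^t(R_t^\circ)\ge8\qquad\text{and}\qquad c(x)=O(\log n)\cdot\opt .
\]

\head{Nodes and lists.}
For each cell $\alpha$ and integer $j$, construct the order of Theorem~\ref{thm:order} on the points of $P_\alpha$ of cost at most $2^j$. If $Q\in\R_\alpha$ contains such a point, let $f_{\alpha,j}(Q)$ be the first one. Let $\Lambda=D(\lfloor\log n\rfloor+1)$, which bounds all loads, and put $\Theta=\Delta\Lambda$.

A \emph{node} is a triple $\nu=(\alpha,j,v)$ with $v\in P_\alpha$ and $c(v)\le2^j$. Its \emph{price} is $2^j$. Its \emph{list} $U(\nu)$ consists of the class-$j$ points that lie in some $Q\in\R_\alpha$ with $f_{\alpha,j}(Q)=v$. Each point $p$ lies in at most $\Theta$ lists, all of price $c(p)$. Therefore
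\begin{equation}\label{eq:lists}
\sum_\nu\operatorname{price}(\nu)\,x(U(\nu))\le\Theta\,c(x).
\end{equation}

\head{Online algorithm $\alg_w$.}
Draw a Poisson process $\Pi$ of intensity $\lambda=C(\log\Delta+\log\log n)$ on $P\times[0,\infty)$, where $C$ is a large constant. When $R_t$ arrives, proceed as follows.
\begin{enumerate}\itemsep0pt
\item Compute $x^t$. Select every point $p$ such that $(p,s)\in\Pi$ for some $s<x^t(p)$.
\item Choose a piece $Q_t\in\R_\alpha$ of $R_t$ with $x^t(Q_t\cap R_t^\circ)\ge1$. Let $j$ be the lowest class in which $Q_t\cap R_t^\circ$ has $x^t$-weight at least $1/(2K)$. For $j\le i<j+K$, let $\nu_i=(\alpha,i,f_{\alpha,i}(Q_t))$.
\item If $x^t(U(\nu_i))\ge\Theta$ for some such $i$, select $f_{\alpha,i}(Q_t)$ for one of them.
\item Otherwise, \emph{assign} $t$ to $\nu_j$. If Step~1 has not yet selected any point of $Q_t$, select $f_{\alpha,j}(Q_t)$.
\end{enumerate}
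Every request is hit. Ties are broken by a fixed rule, so Steps~2 and~3 and the assignments do not depend on $\Pi$. By the choice of $j$, the set $Q_t$ has $x^t$-weight at least $1/2$ in the classes $j,\dots,j+K-1$.

\head{Competitive analysis.}
We use the $\varepsilon$-net theorem~\cite{HW,BEHW}: in bounded VC-dimension, $O(\varepsilon^{-1}\log(2/(\varepsilon\delta)))$ independent samples hit all ranges of probability at least $\varepsilon$, with probability at least $1-\delta$.

\begin{theorem}\label{thm:weighted}
For the weighted \textsl{Online Hitting Set} problem in a $\Delta$-decomposable range space, $\alg_w$ is $O(\log n\,(\log\log n+\log\Delta))$-competitive.
\end{theorem}
\begin{proof}
Step~1 has expected cost at most $\lambda c(x)$. Step~3 costs at most $c(x)$, by~\eqref{eq:lists}. If a time is assigned to a node $\nu$, then $x(U(\nu))\ge1/(2K)$, so these nodes have total price at most $2K\Theta\,c(x)$. It remains to show that each of them causes a selection in Step~4 with probability at most $\delta=1/(2K\Theta)$. The expected total cost is then at most $(\lambda+2)c(x)$.

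Fix such a node $(\alpha,j,v)$. For each time $t$ assigned to it, put
\[
\Omega_t=\{(p,s):\ p\in Q_t,\ \ 2^j\le c(p)<2^{j+K},\ \ 0\le s<x^t(p)\}.
\]
Let $\Omega$ be the union of these sets. Each $\Omega_t$ has measure at least $1/2$. If $\Pi$ meets every $\Omega_t$, the node causes no selection in Step~4.

We first bound the measure $|\Omega|$. For $j\le i<j+K$, the class-$i$ points of $Q_t$ lie in the list of $(\alpha,i,f_{\alpha,i}(Q_t))$. Since $v\in Q_t$ and $c(v)\le2^i$, the load bound for $v$ leaves at most $\Lambda$ possible values of $f_{\alpha,i}(Q_t)$ as $t$ varies. Thus at most $K\Lambda$ lists are involved. Each is involved only at times when its weight is below $\Theta$, and the vectors $x^t$ are nondecreasing. Hence each list contributes measure less than $\Theta$ to $\Omega$, and $|\Omega|\le K\Lambda\Theta$.

Within $\Omega$, the set $\Omega_t$ is the intersection of $Q_t\times[0,\infty)$ with $\{(p,s):s<x^t(p)\}$. Sets of the second kind form a chain. So the sets $\Omega_t$ have at most $(m+1)^{2\kappa+2}$ traces on any $m$ elements, and their VC-dimension is bounded.

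With probability at least $1-e^{-\lambda|\Omega|/8}\geq1-e^{-\lambda/16}\geq1-\delta/2$, the process $\Pi$ has at least $\lambda|\Omega|/2$ points in $\Omega$. Given their number, they are independent and uniform. Apply the $\varepsilon$-net theorem with $\varepsilon=1/(2|\Omega|)$ and failure probability $\delta/2$. It requires $O(|\Omega|\log(K\Lambda\Theta/\delta))$ points, which is at most $\lambda|\Omega|/2$ when $C$ is large enough.
\end{proof}

\begin{corollary}\label{cor:weighted}
The weighted \textsl{Online Hitting Set} problem has a randomized $O(\log n\log\log n)$-competitive algorithm for every family in Theorem~\ref{thm:geom}, and for axis-aligned boxes in $\RR^2$ and $\RR^3$.
\end{corollary}

\section{Range Spaces of Bounded VC-Dimension}\label{sec:lower}

A range space of VC-dimension one has at most $|S|+1$ traces on each set $S$. It is therefore $2$-sparse, and Theorem~\ref{thm:order} applies. In this section, we show that VC-dimension two is as hard as having polynomially many arbitrary ranges. In both lower bounds below, the algorithm knows the range space and has unlimited computing power.

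\subsection{Polynomially Many Ranges}

The construction combines three known devices. The ranges are partition gadgets in the style of Lund and Yannakakis~\cite{LY}. A random string, revealed one bit per phase, makes half of the relevant selections useless in each phase, as in~\cite{Korman,Levin}. Finally, we use the two-server retrieval scheme of Chor et al.~\cite{PIR}. It lets one hidden solution, whose points have $O(L)$-bit names, pass $L^2$ independent random tests.

\head{The range space.}
Let $L$ be a large integer. Let $G$ be the additive group $\FF_2^b$ with $b=\lceil2\log L\rceil$, so $|G|\geq L^2$. Let $r=O(L^{2/3})$ be the least integer with $\binom r3\ge L^2$, and fix distinct triples $e_1,\dots,e_{L^2}\subset[r]$. For $I\subseteq[r]$, let $\one_I\in\FF_2^r$ be its indicator vector. The point set is
\[
U=\FF_2^r\times G^{r+1}\times\{0,1\}^L .
\]
\emph{Block $y$} consists of the points with first coordinate $y$. For $a=(a_0,\dots,a_r)\in G^{r+1}$, put $g_t(a)=a_0+\sum_{i\in e_t}a_i$.

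Fix a family $\mathcal S$ of at most $4^L$ subsets of $G$ with the following \emph{separation property}: for all disjoint $A,A'\subseteq G$ with $|A|+|A'|\le L$, some $S\in\mathcal S$ avoids $A$ and contains $A'$. A family of $4^L$ random subsets works. Indeed, there are at most $(2|G|+1)^L$ pairs $(A,A')$, and each fails with probability at most $(1-2^{-L})^{4^L}\le\exp(-2^L)$.

For $t\in[L^2]$, $y\in\FF_2^r$, $z\in G$, $S\in\mathcal S$, and a binary string $u$ of length less than $L$, define
\[
R(t,y,z,S,u)=\{(y,a,w):g_t(a)\in S\}\ \cup\ \{(y+\one_{e_t},a,w):g_t(a)+z\notin S\},
\]
where $w$ runs over the strings with prefix $u$. Since $br=o(L)$, there are at most $2^{4L}$ points and at most $2^{4L}$ ranges.

\head{The request sequence.}
Choose $z_1,\dots,z_{L^2}\in G$ and $\omega\in\{0,1\}^L$ uniformly and independently. There are $L$ phases $h=0,\dots,L-1$, and phase $h$ consists of the steps $t=hL+1,\dots,hL+L$. Let $\omega_{\le h}$ be the prefix of $\omega$ of length $h$. In step $t$ of phase $h$, request the ranges $R(t,y,z_t,S,\omega_{\le h})$ for all $y$ and $S$, in a fixed order.

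\begin{lemma}\label{lem:hidden}
For every outcome, $\opt\le2^r$.
\end{lemma}
\begin{proof}
Define $F\colon\FF_2^r\to G$ by $F(y)=\sum_tz_t\prod_{i\in e_t}y_i$, and put
\[
a(y)=\big(F(y),F(y+\one_{\{1\}}),\dots,F(y+\one_{\{r\}})\big).
\]
Then
\[
g_t(a(y))+g_t(a(y+\one_{e_t}))=\sum_{I\subseteq e_t}F(y+\one_I)=z_t .
\]
For the first equality, the two summands on the left account for the sets $I$ with $|I|\le1$ and $|I|\ge2$, respectively. For the second, the monomial of $e_t$ equals one for exactly one $I$. Every other monomial omits a variable of $e_t$, so its values cancel in pairs.

Thus $g_t(a(y))=g_t(a(y+\one_{e_t}))+z_t$. This element either lies in $S$ or does not, so the $2^r$ points $(y,a(y),\omega)$ hit every request.
\end{proof}

\begin{theorem}\label{thm:general}
For every sufficiently large $L$, there is a range space with at most $2^{4L}$ points and at most $2^{4L}$ ranges on which every randomized algorithm has competitive ratio at least $3L^2/32$.
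\end{theorem}
\begin{proof}
By Yao's principle and Lemma~\ref{lem:hidden}, it suffices to show that every deterministic algorithm selects at least $\frac3{32}L^22^r$ points in expectation.

In phase $h$, call a selected point $(y,a,w)$ \emph{live} if $w$ has prefix $\omega_{\le h}$. Let $Z_h$ be the number of live points at the end of the phase. Consider a step $t$ of this phase. It matches the blocks into $2^{r-1}$ pairs $\{y,y'\}$, where $y'=y+\one_{e_t}$. Call a pair \emph{crowded} if its two blocks together contain more than $L$ live points just before the step. At most $Z_h/L$ pairs are crowded.

Condition on $z_1,\dots,z_{t-1}$ and $\omega_{\le h}$. This fixes the live points before step $t$ and leaves $z_t$ uniform. For a pair that is not crowded, let $A$ and $A'$ be the sets of values $g_t(a)$ taken by its live points in blocks $y$ and $y'$, respectively. The sets $A$ and $A'+z_t$ intersect with probability at most $|A||A'|/|G|\le1/4$. If they are disjoint, choose $S\in\mathcal S$ that avoids $A$ and contains $A'+z_t$. The request $R(t,y,z_t,S,\omega_{\le h})$ contains no point selected before the step. So the pair gains a new live point during the step.

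Let $J_t$ be the number of live points gained in step $t$. We have shown that $\EE[J_t+Z_h/L]\ge\frac34\,2^{r-1}$. Summing over the $L$ steps of the phase and using $\sum_tJ_t\le Z_h$ gives $\EE Z_h\ge\frac3{16}L\,2^r$.

Bit $h+1$ of $\omega$ is independent of everything up to the end of phase $h$. Hence, in expectation, at least $\frac3{32}L\,2^r$ selected points have a string $w$ that first differs from $\omega$ in position $h+1$. These sets of points are disjoint for the $L$ values of $h$, and the claim follows.
\end{proof}

\subsection{Reduction to VC-Dimension Two}

Call a range space \emph{linear} if any two distinct ranges share at most one point. A linear range space has VC-dimension at most two, because shattering three points requires two ranges that contain the same two of them.

\begin{lemma}\label{lem:linear}
Let $(U,\R)$ have at most $N$ points and at most $N$ ranges, where $N>16$. There is a linear range space on at most $N^{11}$ points such that every randomized $\rho$-competitive algorithm for it yields a randomized $(2\rho+1)$-competitive algorithm for $(U,\R)$.
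\end{lemma}
\begin{proof}
Put $q=N^{10}$ and $P=U\times[q]$. For $X\subseteq P$ and $u\in U$, let $x_u=|X\cap(\{u\}\times[q])|/q$. Call $X$ \emph{thin on $R$} if $x_u\le1/2$ for all $u\in R$ and $\sum_{u\in R}x_u\le\log N$. A \emph{transversal} of $R$ is a set that consists of one point $(u,i_u)$ for each $u\in R$.

For each $R\in\R$, draw $16N^3q$ transversals uniformly and independently. If $X$ is thin on $R$, each of them avoids $X$ with probability
\[
\prod_{u\in R}(1-x_u)\ge4^{-\sum_{u\in R}x_u}\ge N^{-2}.
\]
By the Chernoff bound, the probability that fewer than $8Nq$ of them avoid $X$ is at most $e^{-2Nq}$. There are at most $N2^{Nq}$ pairs $(R,X)$. So, with probability greater than $1/2$, at least $8Nq$ transversals of $R$ avoid $X$ whenever $X$ is thin on $R$.

There are at most $16N^4q$ draws in total, and two draws share at least two points with probability at most $N^2/(2q^2)$. The expected number of such pairs is at most $64N^{10}$, so their number is at most $128N^{10}$ with probability at least $1/2$. Fix an outcome with both properties, and delete one draw from each such pair. The remaining transversals form a linear range space on $P$. Since $128N^{10}<8Nq$, a set that hits all remaining transversals of $R$ is not thin on $R$.

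Now suppose we have a $\rho$-competitive algorithm for this space, and let $X$ be its current selection. Draw independent uniform thresholds $\theta_u\in[0,1)$ for $u\in U$. When $R\in\R$ is requested, feed all remaining transversals of $R$ to the algorithm. Then select every $u$ with $\theta_u<2x_u$. If $R$ is still not hit, select any point of $R$ as a repair.

The simulated sequence has optimum at most $q\cdot\opt$, since we can take all copies of the points of an optimal solution. So the thresholds select at most $2\,\EE|X|/q\le2\rho\cdot\opt$ points in expectation. After $R$ is processed, $X$ is not thin on $R$, and $X$ is independent of the thresholds. Either some $u\in R$ has $x_u>1/2$ and is selected, or the thresholds miss $R$ with probability at most $e^{-2\log N}\le N^{-2}$. Only the first request for each range can need a repair. Hence the expected number of repairs is at most $1/N\leq\opt$.
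\end{proof}

\begin{theorem}\label{thm:vc}
For every sufficiently large $n$, there is a range space on $n$ points, of VC-dimension at most two, on which every randomized \textsl{Online Hitting Set} algorithm has competitive ratio $\Omega(\log^2n)$. Consequently, for every fixed $d\ge2$, the optimal ratio for range spaces of VC-dimension at most $d$ is $\Theta(\log^2n)$, for both deterministic and randomized algorithms.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:general} with $L=\lfloor(\log n)/44\rfloor$ and Lemma~\ref{lem:linear} with $N=2^{4L}$. Add points that lie in no range until there are $n$ points. The upper bound follows from~\cite{AAABN}, since there are $O(n^d)$ ranges.
\end{proof}

\section{Conclusions and Open Problems}

The deterministic competitive ratio is $\Theta(\log n)$ for disks and convex homothets of arbitrary sizes, and the optimal ratio for bounded VC-dimension is $\Theta(\log^2n)$. Our bound for weighted points and for boxes is not known to be tight: it exceeds the lower bound by a factor of $\log\log n$, and it uses randomization. Determining the optimal randomized and deterministic ratios in those cases remains open.

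The range space of Theorem~\ref{thm:vc} is not geometric. We do not know whether a natural family, such as lines in the plane or half-spaces in $\RR^4$, forces a ratio of $\Omega(\log^2n)$. The case of unit balls in $\RR^3$, raised in~\cite{DST}, also remains open.

\end{document}
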